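\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[a4paper, hmargin={3cm,3cm}, centering]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark*}{Remark}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\GP}{\mathrm{GP}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
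\newcommand{\fm}{\mathfrak m}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

\begin{document}

\title{The iterates whose correlation sequences are nilsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the integer sequences that can serve as iterates in the decomposition theorems for multiple correlation sequences. The decomposition into a nilsequence of bounded step and an error small in uniform density holds if and only if the iterates agree, outside sets of arbitrarily small density, with generalized polynomials of bounded degree. For correlations of two functions, step and degree match exactly. The decomposition with a null error holds if and only if the iterates are quasi-polynomials outside a set of density zero. No growth or regularity is assumed. We also prove an inverse theorem: if $e^{2\pi i\theta a(n)}$ correlates with some nilsequence for a set of $\theta$ of positive measure, then $a$ agrees with a generalized polynomial on a set of positive upper density. The main tool is a rigidity property of measurable families of nilsequences.
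\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the \emph{multiple correlation sequences}
\begin{equation}\label{E:cor}
c(n)=\int f_0\cdot \Big(\prod_{i=1}^\ell T_i^{a_{i,1}(n)}\Big) f_1\cdot \ldots \cdot \Big(\prod_{i=1}^\ell T_i^{a_{i,m}(n)}\Big) f_m\, d\mu, \quad n\in \N,
\end{equation}
in which the \emph{iterates} $a_{i,j}\colon\N\to\Z$ are arbitrary. Here $(X,\mathcal X,\mu,T_1,\ldots,T_\ell)$ is a \emph{system}, that is, a probability space with commuting invertible measure preserving transformations, and $f_0,\ldots,f_m\in L^\infty(\mu)$. For larger and larger classes of iterates, $c$ has been shown to be a nilsequence up to a small error. We find the largest class for which this is true.

\begin{definition*}[\cite{BHK}, \cite{FH}]
A \emph{$k$-step nilsequence} is a sequence $(F(b^nx))$, where $G$ is a $k$-step nilpotent Lie group with a discrete cocompact subgroup $\Gamma$, $b\in G$, $x\in G/\Gamma$ and $F\in C(G/\Gamma)$. For a bounded sequence $c$ put
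$$\norm{c}_2^2=\limsup_{N-M\to\infty}\frac1{N-M}\sum_{n=M}^{N-1}|c(n)|^2 .$$
We call $c$ \emph{null} if $\norm c_2=0$, and an \emph{approximate $k$-step nilsequence} if it lies in the $\norm\cdot_2$-closure of the $k$-step nilsequences. We say that $c$ has an \emph{exact decomposition} if it is the sum of a null sequence and a uniform limit of nilsequences.
\end{definition*}

Bergelson, Host and Kra \cite{BHK} obtained the exact decomposition for linear iterates of one ergodic transformation. Leibman \cite{L15} allowed polynomial iterates and removed ergodicity. For commuting transformations, Frantzikinakis \cite{F} showed that polynomial iterates give approximate nilsequences. Koutsogiannis \cite{K} extended this to integer parts of real polynomials, and conjectured it for all generalized polynomials.

\begin{definition*}
Let $\GP_0\subseteq\GP_1\subseteq\cdots$ be the smallest real vector spaces of functions $\Z\to\R$ such that
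$$1\in\GP_0,\qquad n\in\GP_1,\qquad \GP_i\cdot\GP_j\subseteq\GP_{i+j},\qquad v\in\GP_i\Rightarrow [v]\in\GP_i,$$
where $[\cdot]$ is the integer part. The members of $\GP_k$ are the \emph{generalized polynomials of degree at most $k$}. A \emph{$k$-cell} is a subset of $\Z$ whose indicator lies in $\GP_k$. We write $q\in\cG_k$ if $\Z$ has a finite partition into $k$-cells, on each of which $q$ coincides with an integer valued member of $\GP_k$.
\end{definition*}

For example, $[\alpha n]\in\cG_1$ and $[\beta n[\alpha n]]\in\cG_2$. Note that $\cG_k\subseteq\GP_{2k}$. The two most general decomposition results are recent, and the first settles the conjecture of \cite{K}. Both hold for nilpotent group actions, but we quote the commuting case.

\begin{theorem*}[{Liu \cite[Theorem 1.2]{Liu}}]
For $m,D\in\N$ there is $k=k(m,D)$ such that, if all the $a_{i,j}$ lie in $\GP_D$, then every sequence \eqref{E:cor} is an approximate $k$-step nilsequence.
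\end{theorem*}

\begin{theorem*}[{Andreevski--Hern\'andez \cite[Theorem 1.1]{AH}}]
If all the $a_{i,j}$ lie in $\Z[n]$, then every sequence \eqref{E:cor} has an exact decomposition.
\end{theorem*}

We prove the converses of both theorems. Let $\overline{\cG}_k$ be the set of $a\colon\N\to\Z$ such that
$$\inf_{q\in\cG_k}d^*\big(\{n\in\N\colon a(n)\neq q(n)\}\big)=0,$$
where $d^*(S)=\norm{\mathbf 1_S}_2^2$ is the upper Banach density.

\begin{theorem}\label{T:main}
For any $a_{i,j}\colon\N\to\Z$, $1\le i\le\ell$, $1\le j\le m$, the following are equivalent:
\begin{enumerate}
\item There is $k\in\N$ such that all the $a_{i,j}$ lie in $\overline\cG_k$.
\item There is $k'\in\N$ such that, for every system and all bounded functions, \eqref{E:cor} is an approximate $k'$-step nilsequence.
\end{enumerate}
\end{theorem}

For two functions the correspondence holds degree by degree. Moreover, it suffices to test a set of circle rotations of positive measure. We write $e(t)=e^{2\pi it}$.

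\begin{theorem}\label{T:graded}
For any $a\colon\N\to\Z$ and $k\in\N$, the following are equivalent:
\begin{enumerate}
\item $a\in\overline\cG_k$.
\item For every system $(X,\mathcal X,\mu,T)$ and all $f_0,f_1\in L^\infty(\mu)$, the sequence $\int f_0\cdot T^{a(n)}f_1\,d\mu$ is an approximate $k$-step nilsequence.
\item The sequence $(e(\theta a(n)))$ is an approximate $k$-step nilsequence for all $\theta$ in a set of positive Lebesgue measure.
\end{enumerate}
\end{theorem}

The exact decomposition singles out a much smaller class. A \emph{quasi-polynomial} is a sequence which, for some $r\in\N$, is given by a polynomial on each residue class modulo $r$.

\begin{theorem}\label{T:exact}
For any $a_{i,j}\colon\N\to\Z$, the following are equivalent:
\begin{enumerate}
\item Each $a_{i,j}$ agrees with an integer valued quasi-polynomial outside a set of upper Banach density zero.
\item For every system and all bounded functions, \eqref{E:cor} has an exact decomposition.
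\end{enumerate}
\end{theorem}

Generalized polynomials are also characterized by a convergence property. Call a bounded sequence $w$ a \emph{good weight} if $\frac1N\sum_{n\le N}w(n)\psi(n)$ converges for every nilsequence $\psi$. By \cite{F} and \cite{FH}, these are exactly the weights that preserve weak convergence of the polynomial multiple ergodic averages of commuting transformations.

\begin{theorem}\label{T:weights}
For any $a_{i,j}\colon\N\to\Z$, the following are equivalent:
\begin{enumerate}
\item For every $\varepsilon>0$, each $a_{i,j}$ agrees with an integer valued generalized polynomial outside a set of upper natural density less than $\varepsilon$.
\item For every good weight $w$ and every sequence $c$ as in \eqref{E:cor}, the averages $\frac1N\sum_{n\le N}w(n)c(n)$ converge.
\end{enumerate}
\end{theorem}

Our method needs only correlation with nilsequences, and so it gives an inverse theorem. In the next statement the nilsequence and its nilmanifold may depend on $\theta$ in any way.

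\begin{theorem}\label{T:inverse}
Let $a\colon\N\to\Z$, $k\in\N$, and let $(I_N)$ be intervals with $|I_N|\to\infty$. Suppose that for every $\theta$ in a set of positive measure there is a $k$-step nilsequence $\psi_\theta$ with
$$\liminf_{N\to\infty}\ \operatorname{Re}\frac1{|I_N|}\sum_{n\in I_N}e(\theta a(n))\overline{\psi_\theta(n)}>0 .$$
Then there is an integer valued $q\in\GP_k$ such that
$$\limsup_{N\to\infty}\frac{|\{n\in I_N\colon a(n)=q(n)\}|}{|I_N|}>0 .$$
\end{theorem}

Growth alone can therefore rule out correlation with all nilsequences at once. The following applies to the $n$-th prime, to $[n\log n]$, and to every sequence asymptotic to one of these.

\begin{corollary}\label{C:growth}
Let $a\colon\N\to\Z$ satisfy $|a(n)|\to\infty$, and suppose that for each $i\in\N$ the ratio $|a(n)|/n^i$ tends to $0$ or to $\infty$. Then for almost every $\theta$ there is no nilsequence $\psi$ for which $\frac1N\sum_{n\le N}e(\theta a(n))\psi(n)$ has a non-zero limit.
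\end{corollary}

The implications (i)$\Rightarrow$(ii) of Theorems~\ref{T:main}, \ref{T:exact} and \ref{T:weights} follow at once from \cite{Liu} and \cite{AH}. Our contribution to those theorems is the converse direction.

The closest earlier results in that direction are the following. Bergelson and Leibman \cite{BL} identified the \emph{bounded} generalized polynomials with piecewise polynomial functions along orbits in nilmanifolds. Meyer \cite{Me} described, by cut and project schemes, the relatively dense sets on which every character is uniformly approximable by continuous ones. The case $k=1$ of Theorem~\ref{T:graded} is in the same spirit. Manners \cite{Ma} proved that an approximate polynomial on a finite cyclic group agrees with a bracket polynomial on a dense set. There the bracket polynomial depends on the group, whereas Theorem~\ref{T:inverse} gives one $q$ for infinitely many scales. The difference matters: $n[\log\log (n+2)]$ agrees with a linear polynomial on a fixed positive proportion of each long interval $[1,N]$, yet Corollary~\ref{C:growth} applies to it.

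\begin{remark*}
The closure in $\overline\cG_k$ is needed. The $2$-adic valuation of $n$ lies in $\overline\cG_1$ and takes infinitely many values with positive density, which no generalized polynomial does (see the proof of Corollary~\ref{C:growth}). Also, ``positive measure'' cannot be replaced by ``uncountable'', since $e(\theta\, n!)\to1$ whenever $\theta=\sum_j\epsilon_j/j!$ with $\epsilon_j\in\{0,1\}$. Finally, Corollary~\ref{C:growth} does not assert that the averages converge.
\end{remark*}

\noindent{\bf Notation.} We write $\{t\}=t-[t]$ and $\E_{n\in I}=\frac1{|I|}\sum_{n\in I}$. The Lebesgue measure of $E\subseteq\R$ is $|E|$. As usual $Tf=f\circ T$.

\section{Definitions and Main Ideas}

\subsection{Outline}
Suppose that $e(\theta a(n))$ is close to a nilsequence $\psi_\theta(n)$ for $\theta\in E$. For most $n$, the function $\theta\mapsto\mathbf 1_E(\theta)\psi_\theta(n)$ then has a large Fourier coefficient at $a(n)$. So we ask where the large Fourier coefficients of a measurable family of nilsequences can lie. Theorem~\ref{T:rigid} answers this: after shrinking $E$, they lie on the graphs of finitely many generalized polynomials.

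In Section~3 we prove this for families that depend polynomially on $\theta$. In Section~4 we show that any measurable family is, on a set of positive measure, a polynomial family plus a term with no large Fourier coefficients. The use of additive quadruples of parameters and of commutators follows the tradition of Furstenberg and Weiss \cite{FW} and of Green, Tao and Ziegler \cite{GTZ}. Since our parameter is continuous, the Lebesgue density theorem takes the place of Freiman's theorem.

\subsection{Adapted maps}
From now on $G$ is a connected, simply connected nilpotent Lie group with Lie algebra $\fg$, and $\Gamma$ is a lattice in $G$. The word \emph{rational} refers to the $\Q$-span of $\log\Gamma$. A \emph{rational subgroup} is the exponential of a rational subalgebra. A \emph{horizontal character} is a non-zero rational linear form on $\fg$ that vanishes on $[\fg,\fg]$. If $\eta$ is one, then $\eta\circ\log$ is a homomorphism $G\to\R$.

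We say that $G/\Gamma$ is \emph{filtered of degree $k$} if we are given rational subspaces $\fg=\fg_1\supseteq\cdots\supseteq\fg_{k+1}=0$ with $[\fg_i,\fg_j]\subseteq\fg_{i+j}$, where $\fg_i=0$ for $i>k$.

\begin{definition*}
Let $\cR=(\cR_i)$ be an increasing sequence of vector spaces of real functions on some set, with $\cR_i\cR_j\subseteq\cR_{i+j}$. A $G$-valued map $g$ is \emph{$\cR$-adapted} if $\log g\in\sum_{i=1}^k\cR_i\,\fg_i$.
\end{definition*}

We use four choices of $\cR_i$: the space $\cP_i$ of polynomials in $n$ of degree at most $i$, the space $\GP_i$, and the spaces $\cP_i[\theta]$ and $\GP_i[\theta]$ of polynomials in a real variable $\theta$, of any degree, with coefficients in $\cP_i$ and $\GP_i$. By the Baker--Campbell--Hausdorff formula, the $\cR$-adapted maps form a group.

Every $k$-step nilsequence can be written as $F(b^n\Gamma)$ with $G$ as above and $k$-step (see \cite[\S1.11]{L05}; the base point is moved by a conjugation). The map $n\mapsto b^n$ is $\cP$-adapted for the lower central series. Conversely, if $g$ is $\cP$-adapted and the filtration has degree $k$, then $F(g(n)\Gamma)$ is a $k$-step nilsequence \cite[Appendix C]{GTZ}.

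\begin{lemma}\label{L:split}
Let $\fh\subseteq\fg$ be a rational subalgebra.
\begin{enumerate}
\item An $\cR$-adapted map with values in $\exp\fh$ is $\cR$-adapted for the filtration $(\fh\cap\fg_i)$.
\item Let $\xi$ be a non-zero rational linear form on $\fh$. There are $i\le k$ and a rational $Y\in\fh\cap\fg_i$ with $\xi(Y)=1$, such that $\xi(\log g)\in\cR_i$ for every $\cR$-adapted $g$ with values in $\exp\fh$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply to $\log g$ a linear projection $\fg\to\fh$ that sends each $\fg_i$ into $\fh\cap\fg_i$. For (ii), take the largest $i$ such that $\xi$ does not vanish on $\fh\cap\fg_i$, and use (i).
\end{proof}

The next lemma is where integer parts enter.

\begin{lemma}\label{L:reduce}
Let $\eta$ be a horizontal character and let $p=p(\theta,n)$ be $\GP[\theta]$-adapted. Then
$$p(\theta,n)\Gamma=\exp\big(\phi(\theta,n)Y\big)\,p'(\theta,n)\Gamma,$$
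where $Y\in\fg$, the map $p'$ is $\GP[\theta]$-adapted with values in $\exp(\ker\eta)$, and $\phi\in\GP_k[\theta]$. Moreover, $\phi(0,n)$ is bounded and $\phi-\eta(\log p)$ does not depend on $\theta$.
\end{lemma}

\begin{proof}
Take $i$ and $Y$ from Lemma~\ref{L:split} for $\xi=\eta$, and $\kappa\in\N$ with $\exp(\kappa Y)\in\Gamma$. Put
$$u(n)=\kappa\Big[\frac{\eta(\log p(0,n))}{\kappa}\Big],\qquad \phi=\eta(\log p)-u,\qquad p'=\exp(-\phi Y)\,p\,\exp(-uY).$$
Then $u,\phi\in\GP_i[\theta]$, so $p'$ is adapted. Also $\eta(\log p')=0$, $\exp(uY)\in\Gamma$ and $0\le\phi(0,n)<\kappa$.
\end{proof}

\subsection{Equidistribution}
Let $H$ be a rational subgroup and let $h\colon\Z\to H$ be $\cP$-adapted with $h(0)=1$. We call $h$ \emph{irrational in $H$} if $\eta(\log h)\notin\Q[n]$ for every horizontal character $\eta$ of $H$. By Leibman's theorem \cite{L05} and Weyl's theorem, $(h(n)\Lambda)$ is then well distributed in $H/\Lambda$ along every infinite arithmetic progression, for every lattice $\Lambda$ of $H$ commensurable with $H\cap\Gamma$.

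We call $\gamma\colon\Z\to G$ \emph{rational} if $\log\gamma$ is a polynomial with rational coefficients. In that case $(\gamma(n)\Gamma)$ is periodic, and each $\gamma(n)\Gamma\gamma(n)^{-1}$ is commensurable with $\Gamma$ (see \cite[Appendix A]{GT}). The following factorization is standard.

\begin{lemma}\label{L:factor}
Every $\cP$-adapted $g$ with $g(0)=1$ is a product $h\gamma$ of $\cP$-adapted maps, where $\gamma$ is rational and $h$ is irrational in some rational subgroup $H$.
\end{lemma}

\begin{proof}
If $g$ is not irrational in $G$, then $\eta(\log g)\in\Q[n]$ for some horizontal character $\eta$. With $Y$ from Lemma~\ref{L:split}, the map $\gamma_1=\exp(\eta(\log g)Y)$ is adapted and rational, and $\gamma_1(0)=1$. The map $g\gamma_1^{-1}$ takes values in $\exp(\ker\eta)$, so we can induct on the dimension.
\end{proof}

Note that there are only countably many pairs $(H,\gamma)$. We also need a continuous form of the quantitative theorem of Green and Tao.

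\begin{lemma}[\cite{GT}]\label{L:GT}
Let $\Phi\in C(G/\Gamma)$ have mean zero, let $J$ be a bounded interval, and let $D\in\N$ and $\delta>0$. There are $C>0$ and a finite set $\Xi$ of horizontal characters with the following property. If $P\colon\R\to\fg$ is a polynomial of degree at most $D$ and $|\int_J\Phi(\exp(P(\theta))\Gamma)\,d\theta|\ge\delta$, then for some $\eta\in\Xi$ all the non-constant coefficients of $\eta\circ P$ are at most $C$ in absolute value.
\end{lemma}

\begin{proof}
We may assume that $J=[0,1]$ and that $\Phi$ is Lipschitz. The sequence $\exp P(j/N)$ is polynomial in $j$ for the filtration obtained by repeating each term of the lower central series $D$ times. For all large $N$, its orbit over $1\le j\le N$ is not $\delta'$-equidistributed, where $\delta'=\delta'(\Phi,\delta)>0$. By \cite[Theorem 2.9]{GT}, there is $\eta$ in a finite set such that, writing $\eta(P(j/N))=\sum_i\alpha_i\binom ji$, we have $N^i\operatorname{dist}(\alpha_i,\Z)\le C$ for $i\ge1$. The finite set and $C$ do not depend on $P$ or $N$. One $\eta$ occurs for infinitely many $N$. Since $N^i\alpha_i\to(\eta\circ P)^{(i)}(0)$, the claim follows.
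\end{proof}

\subsection{Generalized polynomials and nilsequences}
By \cite[Theorem A]{BL}, a bounded generalized polynomial $v$ is a piecewise polynomial function evaluated along an equidistributed orbit in a nilmanifold. The preimage of an interval under such a function has boundary of measure zero. Consequently
\begin{equation}\label{E:BL}
\lim_{\delta\to0^+}d^*\big(\{n\colon 0<|v(n)|<\delta\}\big)=0 .
\end{equation}
The next two lemmas are forms of the correspondence in \cite{BL} that keep track of the degree. A \emph{$k$-simple function} is a finite linear combination of indicators of $k$-cells. The $k$-cells form an algebra of sets, since $\mathbf 1_{A\cap B}=[(\mathbf 1_A+\mathbf 1_B)/2]$. If $v\in\GP_k$ is bounded, then $\{n\colon v(n)\ge t\}$ is a $k$-cell, with indicator $1+[(v-t)/C]$ for large $C$.

\begin{lemma}\label{L:simple}
Every $k$-step nilsequence, and every sequence $e(v)$ with $v\in\GP_k$, is a uniform limit of $k$-simple functions.
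\end{lemma}

\begin{proof}
For $e(v)$, partition $\Z$ according to the approximate value of $\{v\}$. For nilsequences, we treat $F(g(n)\Gamma)$ for all $\GP$-adapted $g$, by induction on $\dim G$. Lemma~\ref{L:reduce}, at $\theta=0$, gives $g\Gamma=\exp(\phi Y)g'\Gamma$, with $\phi\in\GP_k$ bounded and $g'$ adapted in a smaller group. Partition $\Z$ into $k$-cells on which $\phi$ is close to a constant $s$, and apply the induction hypothesis to $g'$ and the functions $x\mapsto F(\exp(sY)x)$.
\end{proof}

\begin{lemma}\label{L:phase}
If $v\in\GP_k$, then $e(v)$ is an approximate $k$-step nilsequence.
\end{lemma}

\begin{proof}
By the definition of $\GP_k$, there are $v_1,\ldots,v_B=v$ and weights $1\le w_b\le k$ such that
$$v_b(n)=V_b\big(n,[v_1(n)],\ldots,[v_{b-1}(n)]\big).$$
Here $V_b(n,y_1,\ldots,y_{b-1})$ is a real polynomial of weighted degree at most $w_b$, where $n$ has weight $1$ and $y_c$ has weight $w_c$.

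For $i\ge0$, let $G_i$ be the unipotent group of maps of $\R^B$ of the form $y_b\mapsto y_b+W_b(y_1,\ldots,y_{b-1})$, with $W_b$ of weighted degree at most $w_b-i$. Its Lie algebra $\fg_i$ consists of the vector fields $\sum_bW_b\partial_b$ with the same bounds. Thus $[\fg_i,\fg_j]\subseteq\fg_{i+j}$ and $\fg_{k+1}=0$. The maps with integer coefficients form a lattice $\Gamma$ in $G_1$.

Let $g(n)\in G_0$ be the map $y_b\mapsto y_b-V_b(n,y)$, and put $h(n)=g(0)^{-1}g(n)$. Regard $n$ as a further variable, fixed by all the maps. Then $h$ lies in a group of the same kind, whose Lie algebra is $\sum_{i\ge0}n^i\fg_i$. Since $h(0)=1$, the map $h$ is $\cP$-adapted in $G_1$.

Let $\rho\colon\R\to[0,1]$ be continuous, equal to $1$ on $[0,1-2\delta]$ and supported in $(-\delta,1-\delta)$. Put $\chi(z)=e(z_B)\prod_b\rho(z_b)$ and
$$F(x\Gamma)=\sum_{y\in\Z^B}\chi\big(-g(0)x(y)\big),\qquad x\in G_1 .$$
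This is a continuous function on $G_1/\Gamma$. At most one term is non-zero, since the support condition determines $y_1,y_2,\ldots$ in turn. So $|F|\le1$. If $\{v_b(n)\}\le1-2\delta$ for all $b$, then the non-zero term for $x=h(n)$ has $y_b=[v_b(n)]$, and $F(h(n)\Gamma)=e(v(n))$. By \eqref{E:BL} for $1-\{v_b\}$, the remaining $n$ have upper Banach density tending to $0$ with $\delta$.
\end{proof}

\subsection{Measurable selection}

\begin{lemma}\label{L:select}
Let $U\subseteq[0,1]\times\C^{\N}$ be a Borel set whose sections $U_\theta$ meet $\ell^\infty(\N)$ in open sets. Let $A$ be the set of $\theta$ such that $U_\theta$ contains a $k$-step nilsequence. Up to a set of measure zero, $A$ is a countable disjoint union of Borel sets $E$ with the following property: there are a $k$-step $G/\Gamma$, a function $F\in C(G/\Gamma)$ and a Borel map $\theta\mapsto b_\theta\in G$ such that $(F(b_\theta^n\Gamma))_n\in U_\theta$ for all $\theta\in E$.
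\end{lemma}

\begin{proof}
There are countably many pairs $(G,\Gamma)$ up to isomorphism, and by openness we can take $F$ from a countable dense subset of $C(G/\Gamma)$. For each such triple, the set of $(\theta,b)$ with $(F(b^n\Gamma))_n\in U_\theta$ is Borel. By the Jankov--von Neumann theorem \cite[Theorem 18.1]{Ke}, its projection is Lebesgue measurable and carries a measurable selection $b_\theta$. This selection is Borel after a set of measure zero is removed.
\end{proof}

\section{Polynomial families}

In this section we locate the large Fourier coefficients of a family that is polynomial in $\theta$.

\begin{proposition}\label{P:poly}
Let $G/\Gamma$ be filtered of degree $k$, let $p$ be $\GP[\theta]$-adapted and let $F\in C(G/\Gamma)$. For every bounded interval $J$ and $\delta>0$ there are a finite set $V\subseteq\GP_k$ and $C>0$ such that, for all $n\in\Z$ and $t\in\R$,
\begin{equation}\label{E:large}
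\Big|\int_JF(p(\theta,n)\Gamma)\,e(-t\theta)\,d\theta\Big|\ge\delta
\end{equation}
implies $|t-v(n)|\le C$ for some $v\in V$.
\end{proposition}

\begin{proof}
We induct on $\dim G$. If $G$ is trivial, then \eqref{E:large} bounds $|t|$, and we take $V=\{0\}$.

In general, the function $F(x)e(-z)$ has mean zero on $G/\Gamma\times\R/\Z$. We apply Lemma~\ref{L:GT} to the curves $\theta\mapsto(p(\theta,n),t\theta)$, whose degree is bounded independently of $n$ and $t$. We get a constant $C_1$ and a finite set of non-zero pairs $(\eta,l)$, where $l\in\Q$ and $\eta$ is zero or a horizontal character of $G$. Whenever \eqref{E:large} holds, one of these pairs makes all the non-constant coefficients of
$$\theta\mapsto\eta(\log p(\theta,n))+lt\theta$$
at most $C_1$ in absolute value. It suffices to treat the $(n,t)$ that correspond to one fixed pair.

Suppose that $l\ne0$. The coefficient $u(n)$ of $\theta$ in $\eta(\log p(\theta,n))$ lies in $\GP_k$, and $|t+u(n)/l|\le C_1/|l|$, as required.

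Suppose that $l=0$. Then $\eta\neq0$. Write $p\Gamma=\exp(\phi Y)p'\Gamma$ as in Lemma~\ref{L:reduce}, and let $G'=\exp(\ker\eta)$. For the $n$ under consideration, all the coefficients of $\phi(\cdot,n)$ are bounded. So $\phi(\cdot,n)$ and its derivative are bounded on $J$, uniformly in $n$. Put $F_s(x)=F(\exp(sY)x)$. By uniform continuity, there are a partition of $J$ into intervals $J_1,\ldots,J_R$ and a finite set $S\subseteq\R$, both independent of $n$, such that for each such $n$ and each $r$ some $s\in S$ satisfies
$$\big|F(p(\theta,n)\Gamma)-F_s(p'(\theta,n)\Gamma)\big|\le\frac\delta{2|J|}\qquad\text{for all }\theta\in J_r .$$
Hence \eqref{E:large} gives $r\le R$ and $s\in S$ with
$$\Big|\int_{J_r}F_s(p'(\theta,n)\Gamma)\,e(-t\theta)\,d\theta\Big|\ge\frac{\delta}{2R}.$$
By Lemma~\ref{L:split}, $p'$ is adapted for a filtration of degree $k$ on $G'/(G'\cap\Gamma)$. The induction hypothesis, applied to the finitely many pairs $(J_r,F_s)$, completes the proof.
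\end{proof}

\section{Measurable families}

We now remove the assumption of polynomial dependence on $\theta$. This is the main step of the paper.

\begin{theorem}\label{T:rigid}
Let $G/\Gamma$ be filtered of degree $k$ and let $E\subseteq[0,1]$ be a Borel set of positive measure. For $\theta\in E$ let $g_\theta$ be $\cP$-adapted with $g_\theta(0)=1$, and suppose that $\theta\mapsto g_\theta(n)$ is Borel for each $n$. Then there is a Borel set $E'\subseteq E$ of positive measure with the following property.

For every $F\in C(G/\Gamma)$ and $\delta>0$ there are integer valued $q_1,\ldots,q_s\in\GP_k$ and a set $Z\subseteq\N$ with $d^*(Z)=0$ such that, for all $n\in\N\setminus Z$ and $t\in\Z$,
$$\Big|\int_{E'}F(g_\theta(n)\Gamma)\,e(-t\theta)\,d\theta\Big|\ge\delta\quad\Longrightarrow\quad t\in\{q_1(n),\ldots,q_s(n)\}.$$
\end{theorem}

Let $Q(E)$ be the set of quadruples $(\theta_1,\theta_2,\theta_3,\theta_4)=(\theta,\theta+u,\theta',\theta'+u)$ in $E^4$, with the measure $d\theta\,d\theta'\,du$. Its symmetries permute the four coordinates transitively. We need a local form of the classical fact that measurable additive functions are linear.

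\begin{lemma}\label{L:affine}
Let $\lambda_1,\ldots,\lambda_4\colon E\to\R^d$ be Borel, and suppose that $\sum_i\lambda_i(\theta_i)=0$ on a subset of $Q(E)$ of positive measure. Then $\lambda_1$ agrees with an affine function on a subset of $E$ of positive measure.
\end{lemma}

\begin{proof}
Fixing a suitable $\theta'$, we get a function $\nu$ and a set $D\subseteq E\times\R$ of positive measure on which $\lambda_1(\theta)+\lambda_2(\theta+u)+\nu(u)=0$. Choose a square $A\times B$, of side $r$, in which $D$ has density above $0.99$.

Let $|h|\le r/100$. For a proportion at least $0.96$ of the points $(\theta,u)$ of the square, both $(\theta,u)$ and $(\theta+h,u-h)$ lie in $D$. For these points
$$\lambda_1(\theta+h)-\lambda_1(\theta)=\nu(u)-\nu(u-h).$$
Fixing $u$, we find $c(h)\in\R^d$ such that
$$A_h=\{\theta\in A\cap E\cap(E-h)\colon\lambda_1(\theta+h)-\lambda_1(\theta)=c(h)\}$$
has measure at least $0.96r$. This determines $c(h)$ uniquely, and $c$ is measurable.

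If $|h|,|h'|,|h+h'|\le r/100$, then $A_h\cap A_{h+h'}\cap(A_{h'}-h)$ is non-empty, so $c(h+h')=c(h)+c(h')$. Hence $c(h)=h\alpha$ for some $\alpha\in\R^d$. By Fubini's theorem, some $\theta$ lies in $A_h$ for a set of $h$ of positive measure. For these $h$ we have $\lambda_1(\theta+h)=\lambda_1(\theta)+h\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:rigid}]
\emph{Step 1: reduction to irrational sequences.}
By Lemma~\ref{L:factor} and countability, we can shrink $E$ so that $g_\theta=h_\theta\gamma$, with one rational $\gamma$ and with every $h_\theta$ irrational in one rational subgroup $H$. Let $r$ be a period of $(\gamma(n)\Gamma)$, and put $\Lambda=H\cap\bigcap_{j=1}^r\gamma(j)\Gamma\gamma(j)^{-1}$. For $n\equiv j\pmod r$ we have $F(g_\theta(n)\Gamma)=F_j(h_\theta(n)\Lambda)$, where $F_j(x\Lambda)=F(x\gamma(j)\Gamma)$. So the theorem for $(h_\theta)$ on $H/\Lambda$ implies the theorem for $(g_\theta)$, by taking the union of $r$ lists and of $r$ exceptional sets. We may therefore assume that every $g_\theta$ is irrational in $G$.

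\medskip

\emph{Step 2: the choice of $E'$.}
Consider the rational ideals $\fl\subseteq\fg$ for which there are a Borel set $E'\subseteq E$ of positive measure and a $\cP[\theta]$-adapted map $p$ such that
\begin{equation}\label{E:modL}
W_\theta(n):=\log\big(p(\theta,n)^{-1}g_\theta(n)\big)\in\fl\qquad\text{for all }\theta\in E',\ n\in\Z .
\end{equation}
The ideal $\fg$ is one of them. Fix such an $\fl$ of least dimension, together with $E'$ and $p$, and put $L=\exp\fl$.

For each quadruple in $Q(E')$, Lemma~\ref{L:factor} in $G^4$ gives
\begin{equation}\label{E:quad}
(g_{\theta_1},g_{\theta_2},g_{\theta_3},g_{\theta_4})=h\gamma,
\end{equation}
where now $\gamma=(\gamma_1,\ldots,\gamma_4)$ is rational and $h$ is irrational in a rational subgroup $M=\exp\fm$ of $G^4$. We choose the first possible pair $(M,\gamma)$ in a fixed enumeration, so that it depends measurably on the quadruple.

\medskip

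\emph{Step 3: $M\supseteq L^4$ for almost every quadruple.}
Suppose not. Then one pair $(M,\gamma)$ with $\fl^4\not\subseteq\fm$ occurs on a set $Q_0\subseteq Q(E')$ of positive measure.

First, $\fm$ projects onto each of the four factors. Indeed, a proper rational subalgebra of $\fg$ lies in the kernel of a horizontal character $\eta$. If the $i$-th projection were proper, we would get $\eta(\log g_{\theta_i})=\eta(\log\gamma_i)\in\Q[n]$, contrary to Step~1.

Let $\fl_0=\fl$ and $\fl_{j+1}=[\fl_j,\fg]$. Since the projections are onto, $[\fl_j^4,\fm]=\fl_{j+1}^4$. So the inclusion $\fl_j^4\subseteq\fm+\fl_{j+1}^4$ implies $\fl_{j+1}^4\subseteq\fm+\fl_{j+2}^4$. If it held for $j=0$, nilpotency would give $\fl^4\subseteq\fm$. Therefore there is a rational linear form $(\xi_1,\ldots,\xi_4)$ on $\fg^4$ that vanishes on $\fm+\fl_1^4$ but not on $\fl^4$. By symmetry we may assume that $\xi_1$ does not vanish on $\fl$.

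Define $\lambda_i\colon E'\to\cP_k$ by $\lambda_i(\theta)=\xi_i(\log(g_\theta\gamma_i^{-1}))$. By \eqref{E:quad}, $\sum_i\lambda_i(\theta_i)=0$ on $Q_0$. By Lemma~\ref{L:affine}, $\lambda_1$ is affine in $\theta$ on a Borel set $E''\subseteq E'$ of positive measure. Now $\fl$ is central modulo $\fl_1$, and $\xi_1$ vanishes on $\fl_1$. Hence
$$\xi_1(W_\theta(n))=\lambda_1(\theta)(n)-\xi_1\big(\log(p(\theta,n)\gamma_1(n)^{-1})\big).$$
So for $\theta\in E''$ the left side equals a polynomial $R(\theta,n)$ in two variables.

Take $i$ and $Y\in\fl\cap\fg_i$ from Lemma~\ref{L:split} for the restriction of $\xi_1$ to $\fl$. Then $R(\theta,\cdot)\in\cP_i$ for all $\theta\in E''$. As $E''$ is infinite, $R\in\cP_i[\theta]$. So $\tilde p=p\exp(RY)$ is $\cP[\theta]$-adapted. Since $\xi_1\circ\log$ is a homomorphism on $L$,
$$\log\big(\tilde p(\theta,n)^{-1}g_\theta(n)\big)\in\fl\cap\ker\xi_1\qquad\text{for all }\theta\in E'',\ n\in\Z .$$
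The space $\fl\cap\ker\xi_1$ is rational, and it is an ideal because it contains $[\fl,\fg]$. This contradicts the minimality of $\dim\fl$.

\medskip

\emph{Step 4: the fibres of $L$ contribute no large coefficient.}
The orbits of $L$ in $G/\Gamma$ are compact. Write $F=F'+F''$, where $F'(x)$ is the mean of $F$ on $Lx$. Then $F'$ is continuous and $L$-invariant, and $F''$ has mean zero on every orbit. Let $\Phi=\overline{F''}\otimes F''\otimes F''\otimes\overline{F''}$ and $f_n(\theta)=\mathbf 1_{E'}(\theta)F''(g_\theta(n)\Gamma)$. By the Cauchy--Schwarz inequality,
\begin{align*}
\sup_t\Big|\int f_n(\theta)e(-t\theta)\,d\theta\Big|^4&\le2\int_{-1}^1\Big|\int f_n(\theta+u)\overline{f_n(\theta)}\,d\theta\Big|^2du\\
&=2\int_{Q(E')}\Phi\big(g_{\theta_1}(n)\Gamma,\ldots,g_{\theta_4}(n)\Gamma\big)\,d\theta\,d\theta'\,du .
\end{align*}
Fix a quadruple with $M\supseteq L^4$, and let $r$ be a period of $(\gamma(n)\Gamma^4)$. Along $n\equiv j\pmod r$, the points $h(n)\gamma(n)\Gamma^4$ are well distributed for the $M$-invariant probability measure on $M\gamma(j)\Gamma^4$. This measure is $L^4$-invariant, so $\Phi$ has integral zero against it. Hence the averages of the last integrand over intervals $I$ tend to $0$, uniformly as $|I|\to\infty$. By Step~3 and dominated convergence, the same holds for the integral. Therefore
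$$Z=\Big\{n\in\N\colon\sup_t\Big|\int f_n(\theta)e(-t\theta)\,d\theta\Big|\ge\frac\delta3\Big\}$$
has upper Banach density zero.

\medskip

\emph{Step 5: conclusion.}
By \eqref{E:modL} and the normality of $L$, we have $F'(g_\theta(n)\Gamma)=F'(p(\theta,n)\Gamma)$ for $\theta\in E'$. Choose a non-zero trigonometric polynomial $\sum_{|j|\le S}c_je(j\theta)$ within $\delta/(3\norm F_\infty+1)$ of $\mathbf 1_{E'}$ in $L^1[0,1]$. Suppose that $n\notin Z$ and that the integral in the theorem has modulus at least $\delta$. Then for some $|j|\le S$,
$$\Big|\int_0^1F'(p(\theta,n)\Gamma)\,e(-(t-j)\theta)\,d\theta\Big|\ge\frac{\delta}{3\sum_i|c_i|}.$$
By Proposition~\ref{P:poly}, $|t-j-v(n)|\le C$ for some $v$ in a fixed finite set $V\subseteq\GP_k$. So we can take for $q_1,\ldots,q_s$ the sequences $[v]+l$, with $v\in V$, $l\in\Z$ and $|l|\le C+S+1$.
\end{proof}

\section{Proof of main results}

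We begin with the inverse theorem and its corollary. Since $a$ is integer valued, we always take $\theta\in[0,1]$.

\begin{proof}[Proof of Theorem~\ref{T:inverse}]
After rescaling each $\psi_\theta$, we may assume that the lower limit exceeds $1$. By Lemma~\ref{L:select}, we may also assume that $\psi_\theta(n)=F(b_\theta^n\Gamma)$ on a set $E$ of positive measure, with $G$ a $k$-step group and $b_\theta$ Borel. Take $E'$ from Theorem~\ref{T:rigid} and put
\begin{equation}\label{E:Psi}
\Psi(n)=\int_{E'}\psi_\theta(n)\,e(-\theta a(n))\,d\theta .
\end{equation}
By Fatou's lemma, $\liminf_N\E_{n\in I_N}\operatorname{Re}\Psi(n)\ge|E'|$. Since $\Psi$ is bounded, $|\Psi(n)|\ge|E'|/2$ on a set of positive lower density along $(I_N)$. By Theorem~\ref{T:rigid} with $\delta=|E'|/2$, we have $a(n)\in\{q_1(n),\ldots,q_s(n)\}$ on a set of positive lower density. One of the $q_j$ is then as required.
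\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:growth}]
By Theorem~\ref{T:inverse} and Lemma~\ref{L:select}, it suffices to show that $a$ agrees with each generalized polynomial $q$ only on a set of density zero. Replacing each $[v]$ by $v-\{v\}$, write $q(n)=\sum_{i=0}^ku_i(n)n^i$, where the $u_i$ are bounded generalized polynomials. By \eqref{E:BL}, outside a set of arbitrarily small density each $u_i(n)$ is zero or bounded away from zero. For large $n$ outside this set, either $q(n)=u_0(n)$, or $|q(n)|$ is comparable to $n^i$ for some $1\le i\le k$. In both cases $q(n)\ne a(n)$.
\end{proof}

The next proposition gives the necessity in Theorems~\ref{T:main}, \ref{T:graded} and \ref{T:weights}. Let $\cI$ be either the family of all intervals in $\N$ or the family of intervals $[1,N]$. Put
$$\norm c_\cI^2=\limsup_{I\in\cI,\ |I|\to\infty}\E_{n\in I}|c(n)|^2,\qquad d_\cI(S)=\norm{\mathbf 1_S}_\cI^2 .$$
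We allow $k=\infty$. Then ``$k$-step'' means ``of some step'', and $\cG_\infty=\bigcup_{k\in\N}\cG_k$.

\begin{proposition}\label{P:nec}
Let $a\colon\N\to\Z$ and $k\in\N\cup\{\infty\}$. Suppose that $e(\theta a)$ lies in the $\norm\cdot_\cI$-closure of the $k$-step nilsequences for all $\theta$ in a set $A$ of positive measure. Then for every $\varepsilon>0$ there is $q\in\cG_k$ with $d_\cI(\{n\colon a(n)\ne q(n)\})\le4\varepsilon$.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:select} there is a Borel family $\psi_\theta(n)=F(b_\theta^n\Gamma)$ of $k$-step nilsequences, on a set $E$ of positive measure, with $\norm{e(\theta a)-\psi_\theta}_\cI<\varepsilon$. Take $E'$ from Theorem~\ref{T:rigid}, and then $q_1,\ldots,q_s$ and $Z$ for $\delta=|E'|/2$. Define $\Psi$ by \eqref{E:Psi}. If $n\notin Z$ and $a(n)\notin\{q_1(n),\ldots,q_s(n)\}$, then
$$\int_{E'}|e(\theta a(n))-\psi_\theta(n)|\,d\theta\ge|E'|-|\Psi(n)|>\frac{|E'|}2 .$$
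By Fatou's lemma, the upper mean of the left side along $\cI$ is at most $\varepsilon|E'|$. So $a(n)\in\{q_1(n),\ldots,q_s(n)\}$ outside a set $Z_1$ with $d_\cI(Z_1)\le2\varepsilon$.

It remains to show that the choice among the $q_j$ can be made by cells. Fix one irrational $\theta\in A$. Apply \eqref{E:BL} to $\{\theta(q_i-q_j)\}$ and $1-\{\theta(q_i-q_j)\}$. We get $\tau>0$ and a set $Z_2$ with $d^*(Z_2)\le\varepsilon$, outside which
\begin{equation}\label{E:sep}
|e(\theta q_i(n))-e(\theta q_j(n))|\le8\tau\quad\Longrightarrow\quad q_i(n)=q_j(n).
\end{equation}
By the hypothesis and Lemma~\ref{L:simple}, there is a $k$-simple function $\sigma$ with $|e(\theta a)-\sigma|\le2\tau$ outside a set $Z_3$ with $d_\cI(Z_3)\le\varepsilon$. There are also $k$-simple functions $\sigma_j$ with $|e(\theta q_j)-\sigma_j|\le\tau$ everywhere.

Let $B_j$ be the set of $n$ for which $j$ is the first index minimizing $|\sigma(n)-\sigma_j(n)|$. These sets are $k$-cells, so $q=\sum_j\mathbf 1_{B_j}q_j$ lies in $\cG_k$. Let $n\in B_j$ lie outside $Z_1\cup Z_2\cup Z_3$, say $a(n)=q_i(n)$. Then
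$$|\sigma(n)-\sigma_j(n)|\le|\sigma(n)-\sigma_i(n)|\le3\tau,$$
so $|e(\theta q_i(n))-e(\theta q_j(n))|\le8\tau$. By \eqref{E:sep}, $q(n)=q_j(n)=a(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:graded}]
For the rotation by $\theta$, with $f_0(x)=e(-x)$ and $f_1(x)=e(x)$, the correlation sequence is $e(\theta a)$. So (ii) implies (iii). By Proposition~\ref{P:nec}, (iii) implies (i).

To prove that (i) implies (ii), we may assume that $a=\sum_j\mathbf 1_{B_j}q_j\in\cG_k$. The approximate $k$-step nilsequences form an algebra, and $\mathbf 1_B=(1-e(\mathbf 1_B/2))/2$. So by Lemma~\ref{L:phase}, $e(\theta a)=\sum_j\mathbf 1_{B_j}e(\theta q_j)$ is an approximate $k$-step nilsequence for every $\theta$. In particular its averages over intervals converge uniformly.

By the spectral theorem, the sequence in (ii) is a constant multiple of $c=\int c_\theta\,d\nu(\theta)$. Here $\nu$ is a probability measure and $c_\theta=\omega(\theta)e(\theta a)$ with $|\omega|=1$. Let $\theta_1,\ldots,\theta_K$ be independent with law $\nu$. By dominated convergence, the averages of $|c-\frac1K\sum_jc_{\theta_j}|^2$ over intervals converge uniformly, and the limit has expectation at most $1/K$. So $\Vert c-\frac1K\sum_jc_{\theta_j}\Vert_2^2\le1/K$ for some choice of the $\theta_j$. As $K$ is arbitrary, (ii) follows.
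\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $T_i$ be the rotation by $\theta$ and let the other transformations be the identity. Take $f_0(x)=e(-x)$, $f_j(x)=e(x)$, and the other functions equal to $1$. Then \eqref{E:cor} is $e(\theta a_{i,j})$. So (ii) implies (i) with $k=k'$, by Theorem~\ref{T:graded}.

Conversely, assume (i). Outside a set of arbitrarily small upper Banach density, \eqref{E:cor} equals a correlation sequence with the same functions and with iterates in $\GP_{2k}$. Liu's theorem gives (ii), with $k'$ depending only on $m$ and $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:weights}]
Let $\cI$ consist of the intervals $[1,N]$. If (i) holds, Liu's theorem shows that $c$ lies in the $\norm\cdot_\cI$-closure of the nilsequences. This gives (ii).

Assume (ii), and let $c=e(\theta a_{i,j})$. By Proposition~\ref{P:nec}, it suffices to show that $\rho=\inf_\psi\norm{c-\psi}_\cI^2$ is zero, where $\psi$ runs over all nilsequences. Write $\langle x,y\rangle$ for the Ces\`aro mean of $x\bar y$ when it exists. Nilsequences are good weights, so this form is defined on the span of $c$ and the nilsequences. Choose nilsequences $\psi_l$, bounded by $1$, with $\norm{c-\psi_l}_\cI^2\to\rho$. By the parallelogram law $(\psi_l)$ is a Cauchy sequence. Also, for every nilsequence $\psi$,
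$$|\langle c-\psi_l,\psi\rangle|^2\le\big(\norm{c-\psi_l}_\cI^2-\rho\big)\norm\psi_\cI^2 .$$
The sequences bounded by $1$ are complete for $\norm\cdot_\cI$, by Marcinkiewicz's argument of gluing along rapidly growing scales. Let $u$ be a limit of $(\psi_l)$. Then $\langle c-u,\psi\rangle=0$ for every nilsequence $\psi$, and $\langle c,c-u\rangle=\rho$.

Let $S=\bigcup_l[4^l,2\cdot4^l)$. If a bounded sequence $x$ has Ces\`aro mean $\beta$, then
$$\frac1N\sum_{n\le N}\mathbf 1_S(n)x(n)=\beta\,\frac{|S\cap[1,N]|}N+o(1).$$
Hence $w=\mathbf 1_S\cdot\overline{(c-u)}$ is a good weight. Since $S$ has no natural density, the averages of $wc$ converge only if $\rho=0$.
\end{proof}

The last proof uses a different argument. Call a uniform limit of nilsequences on $\Z^d$ a \emph{generalized nilsequence}. We need three known facts.
\begin{itemize}
\item[(a)] A generalized nilsequence that is null vanishes identically, because orbit closures in nilmanifolds are minimal.
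\item[(b)] A generalized nilsequence with values in $\{0,1\}$ is periodic. Indeed, approximate it within $1/3$ by a nilsequence, and recall that the orbit closure has finitely many connected components.
\item[(c)] The integral of a uniformly bounded measurable family of generalized nilsequences on $\Z^d$ is the sum of a generalized nilsequence and a null sequence. This is a theorem of Leibman \cite{L15}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{T:exact}]
Assume (i). We may discard the exceptional sets. For a suitable $r$, each $a_{i,j}(rn+l)$ lies in $\Z[n]$, so the theorem of Andreevski and Hern\'andez applies on each residue class modulo $r$. Interlacing $r$ nilsequences gives a nilsequence, as one sees by taking $r$-th roots in $G$. This proves (ii).

Assume (ii) and let $a=a_{i,j}$. For each $\theta$, the sequence $e(\theta a)$ is the sum of a null sequence and a generalized nilsequence $\cN_\theta$, defined on $\Z$. By (a), $\cN_\theta$ is unique, $|\cN_\theta|=1$, $\cN_1=1$ and $\cN_{\theta+\theta'}=\cN_\theta\cN_{\theta'}$.

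Let $\varepsilon>0$. Apply Lemma~\ref{L:select}, for every $k$, to the set of $(\theta,x)$ such that $d^*(\{|e(\theta a)-x|>\varepsilon'\})=0$ for some $\varepsilon'<\varepsilon$. By (a), the selected nilsequences are uniformly within $\varepsilon$ of $\cN_\theta$. So $\theta\mapsto\cN_\theta(n)$ is a measurable character of $\R/\Z$ for each $n$. Thus $\cN_\theta=e(\theta\tilde a)$ for some $\tilde a\colon\Z\to\Z$. Integrating $|e(\theta a)-e(\theta\tilde a)|^2$ over $\theta$ shows that $a=\tilde a$ outside a set of upper Banach density zero. We show that $\tilde a$ is a quasi-polynomial.

Taking $\varepsilon=1/2$, we find $k\in\N$ and a set $E$ of positive measure such that, for $\theta\in E$, the sequence $\cN_\theta$ is uniformly within $1/2$ of a $k$-step nilsequence. For $(n,\mathbf h)\in\Z\times\Z^{k+1}$ put
$$\Delta(n,\mathbf h)=\sum_{\epsilon\in\{0,1\}^{k+1}}(-1)^{|\epsilon|}\,\tilde a(n+\epsilon\cdot\mathbf h).$$
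Each $e(\theta\Delta)$ is a generalized nilsequence on $\Z^{k+2}$. By (c),
$$\mathbf 1_{\{\Delta=0\}}=\int_0^1e(\theta\Delta)\,d\theta$$
is the sum of a generalized nilsequence $\zeta$ and a null sequence. By (a), $\zeta^2=\zeta$. By (b), $\zeta$ has some period $r$ in every variable.

Fix $l$, and let $Q=(l+r\Z)\times(r\Z)^{k+1}$. The mean of $e(\theta\Delta)$ on $Q$ is the $2^{k+1}$-th power of the uniformity seminorm of order $k+1$ of $(\cN_\theta(l+rn))_n$. So it is non-negative. For $\theta\in E$ this sequence correlates with a $k$-step nilsequence, so the seminorm is positive, by the direct theorem of \cite{HK}. Hence $\mathbf 1_{\{\Delta=0\}}$ has positive mean on $Q$, which forces $\zeta=1$ on $Q$.

It follows that $e(\theta\Delta)-1$ is null on $Q$ for every $\theta$, and by (a) it vanishes there. So $\Delta=0$ on $Q$. This says that $\tilde a$ is a polynomial of degree at most $k$ on $l+r\Z$.
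\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} J.~Andreevski, F.~Hern\'andez. On the structure of polynomial multicorrelation sequences arising from nilpotent actions. Preprint (2026), arXiv:2610.22076.

\bibitem{BHK} V.~Bergelson, B.~Host, B.~Kra. Multiple recurrence and nilsequences. With an appendix by I.~Ruzsa. \emph{Invent. Math.} \textbf{160} (2005), 261--303.

\bibitem{BL} V.~Bergelson, A.~Leibman. Distribution of values of bounded generalized polynomials. \emph{Acta Math.} \textbf{198} (2007), 155--230.

\bibitem{F} N.~Frantzikinakis. Multiple correlation sequences and nilsequences. \emph{Invent. Math.} \textbf{202} (2015), 875--892.

\bibitem{FH} N.~Frantzikinakis, B.~Host. Weighted multiple ergodic averages and correlation sequences. \emph{Ergodic Theory Dynam. Systems} \textbf{38} (2018), 81--142.

\bibitem{FW} H.~Furstenberg, B.~Weiss. A mean ergodic theorem for $\frac1N\sum_{n=1}^Nf(T^nx)g(T^{n^2}x)$. In \emph{Convergence in ergodic theory and probability}, de Gruyter, 1996, 193--227.

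\bibitem{GT} B.~Green, T.~Tao. The quantitative behaviour of polynomial orbits on nilmanifolds. \emph{Ann. of Math.} \textbf{175} (2012), 465--540.

\bibitem{GTZ} B.~Green, T.~Tao, T.~Ziegler. An inverse theorem for the Gowers $U^{s+1}[N]$-norm. \emph{Ann. of Math.} \textbf{176} (2012), 1231--1372.

\bibitem{HK} B.~Host, B.~Kra. Uniformity seminorms on $\ell^\infty$ and applications. \emph{J. Anal. Math.} \textbf{108} (2009), 219--276.

\bibitem{Ke} A.~S.~Kechris. \emph{Classical descriptive set theory}. Springer, 1995.

\bibitem{K} A.~Koutsogiannis. Integer part polynomial correlation sequences. \emph{Ergodic Theory Dynam. Systems} \textbf{38} (2018), 1525--1542.

\bibitem{L05} A.~Leibman. Pointwise convergence of ergodic averages for polynomial sequences of translations on a nilmanifold. \emph{Ergodic Theory Dynam. Systems} \textbf{25} (2005), 201--213.

\bibitem{L15} A.~Leibman. Nilsequences, null-sequences, and multiple correlation sequences. \emph{Ergodic Theory Dynam. Systems} \textbf{35} (2015), 176--191.

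\bibitem{Liu} Z.~Liu. Norm convergence of generalized polynomial ergodic averages. Preprint (2026), arXiv:2612.02228.

\bibitem{Ma} F.~Manners. Quantitative bounds in the inverse theorem for the Gowers $U^{s+1}$-norms over cyclic groups. Preprint (2018), arXiv:1811.00718.

\bibitem{Me} Y.~Meyer. \emph{Algebraic numbers and harmonic analysis}. North-Holland, 1972.

\end{thebibliography}

\end{document}
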